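\documentclass[11pt,leqno]{amsart}
\usepackage[top=2.5cm,bottom=2cm,left=2.5cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Sharp dispersion and singularities in nonlocal dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of dispersion for a linear one-dimensional peridynamic equation of order $2\alpha\in(0,2)$ with finite horizon. The amplitude decays like $t^{-1/3}$, except along a sequence $\alpha_k\to1/2$ for which the rate is $t^{-1/4}$. The estimate holds with the optimal loss of derivatives. For the Riemann problem we prove that the displacement is singular exactly at the integer multiples of the horizon, and we compute the profile of each singularity.
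\end{abstract}

\maketitle

\section{Introduction}

Coclite, Dipierro, Fanizza, Maddalena, Romano and Valdinoci \cite{Q} explored numerically a linear model from Silling's peridynamics \cite{Sill}, with horizon $\delta$ and fractional exponent $\alpha$. They observed that a pulse of width $\sigma$ disperses at once if $\sigma\ll\delta$ and behaves like a traveling wave if $\sigma\gg\delta$. They also found indications that a jump in the initial velocity creates a stationary singularity at the origin.

Several rigorous results are available. The asymptotics of the dispersion relation $\omega$ were computed in \cite{CDFMV}, where $\omega''$ is shown to change sign infinitely often if $\alpha\le1/2$ and to be negative at infinity if $\alpha>1/2$. Well-posedness for rough data and the comparison with classical waves are treated in \cite{Comp}, and for state-based systems in \cite{AM}. On the torus, for $\alpha<1/2$, it is proved in \cite{Jump} that a jump of the displacement can dissolve and nucleate, with sharp blow-up rates for the H\"older norms. To our knowledge, neither a rate of decay of the amplitude nor a description of the singular set has been obtained. General dispersive estimates do not settle the first question: those of \cite{GPW} rely on power-type lower bounds for $|\omega''|$, and for lattices \cite{MP} the nondegeneracy of the inflection points is a hypothesis.

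Here we answer both questions for every $\alpha\in(0,1)$. The main result is the estimate
\[
\|u(t)\|_{L^\infty}\le C\big(t^{-1/2}+t^{-\gamma}\big)\Big(\|v_0\|_{B^{1-\alpha/2}_{1,1}}+\|w\|_{B^{2-3\alpha/2}_{1,1}}\Big)
\]
for the solution with data $(v_0,w')$. The exponent is $\gamma=1/4$ along a sequence $\alpha_k\to1/2$ and $\gamma=1/3$ otherwise. Neither $\gamma$ nor the two regularity indices can be improved. The indices are those of the model $\omega=|\xi|^\alpha$, although for $\alpha<1/2$ about $\lambda^{1-2\alpha}$ separate frequencies of size $\lambda$ may share the same group velocity. To reach them we prove cancellation among these frequencies by van der Corput's method for exponential sums.

The material is arranged as follows. In Section~\ref{model} we classify the inflection points of $\omega$. In Section~\ref{disp} we prove the dispersive estimate. Section~\ref{gaus} deals with the Gaussian pulses of \cite{Q}, whose hyperbolic regime turns out to last for a time of order $(\sigma/\delta)^3$. Finally, Section~\ref{sing} describes all the singularities of the Riemann problem.

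\section{The model and its dispersion relation}\label{model}

We consider, for $\alpha\in(0,1)$ and $\rho,\kappa,\delta>0$,
\begin{equation}\label{CP}
\begin{cases}
\rho\,u_{tt}=-2\kappa\ \mathrm{p.v.}\displaystyle\int_{-\delta}^{\delta}\frac{u(t,x)-u(t,x-y)}{|y|^{1+2\alpha}}\,dy,& t>0,\ x\in\R,\\[8pt]
u(0,x)=v_0(x),\quad u_t(0,x)=v_1(x),& x\in\R.
\end{cases}
\end{equation}
Taking $\delta$ as the unit of length and $\delta^\alpha\sqrt{\rho/(4\kappa)}$ as the unit of time, we assume that $\delta=1$ and $\rho=4\kappa$. With $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, the solution is given by (see \cite{CDFMV,Comp})
\begin{equation}\label{sol}
\widehat u(t)=\cos(t\omega)\,\widehat{v_0}+\frac{\sin(t\omega)}{\omega}\,\widehat{v_1},\qquad
\omega^2(\xi)=\psi(\xi):=\int_0^1\frac{1-\cos(\xi y)}{y^{1+2\alpha}}\,dy .
\end{equation}
We choose the odd root $\omega=\xi\,(\psi/\xi^2)^{1/2}$. It is real analytic on $\R$, and
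\begin{equation}\label{low}
\omega(\xi)=v_*\xi\Big(1-\frac{1-\alpha}{24(2-\alpha)}\,\xi^2+O(\xi^4)\Big),\qquad v_*:=\frac1{2\sqrt{1-\alpha}} .
\end{equation}
We also set $c^2:=\int_0^\infty(1-\cos\tau)\tau^{-1-2\alpha}d\tau$ with $c>0$, so that $c^2=\pi/2$ when $\alpha=1/2$. The constants implied by $\lesssim$, $\asymp$ and $O$ may depend on $\alpha$ and on fixed cut-off functions.

\subsection{Inflection points}
In this subsection $\xi>0$, $s:=2\alpha$ and $m:=1-\cos\xi$. Differentiating $\psi=\xi^s\int_0^\xi(1-\cos\tau)\tau^{-1-s}d\tau$ (compare \cite{CDFMV,Jump}) gives
\begin{equation}\label{ode}
\xi\psi'=s\psi+m .
\end{equation}

\begin{lemma}\label{basic}
For $\xi>0$ we have
\[
(2-s)\psi>m,\qquad 0<\omega'<\frac\omega\xi<v_*,\qquad \p_s\psi>\frac{\psi}{2-s}.
\]
\end{lemma}

\begin{proof}
The function $(1-\cos\tau)/\tau^2$ is strictly decreasing on $(0,\pi]$. Hence, for $\xi\le\pi$, we have $\psi>m\int_0^1y^{1-s}dy=m/(2-s)$. By \eqref{ode}, $\psi$ is increasing, so that
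\begin{equation}\label{psibig}
\psi(\xi)\ge\psi(\pi)>\frac2{2-s}\qquad\text{for }\xi\ge\pi .
\end{equation}
This proves the first claim. Then \eqref{ode} gives $0<\xi\psi'<2\psi$. Thus $\psi/\xi^2$ is strictly decreasing, and the second claim follows. Finally, by Fubini's theorem,
\[
\p_s\psi(\xi)=\int_0^1\psi(r\xi)\,r^{-1-s}dr>\psi(\xi)\int_0^1r^{1-s}dr .\qedhere
\]
\end{proof}

\begin{theorem}\label{infl}
All the positive zeros of $\omega''$ lie in the intervals $I_k:=(2k\pi,(2k+1)\pi)$, $k\ge1$. For each $k\ge1$ there exists $\alpha_k\in(1/2,1)$ such that, in $I_k$, the function $\omega''$ has
\begin{itemize}
\item exactly two zeros, both simple, if $\alpha<\alpha_k$;
\item exactly one zero, of multiplicity exactly two, if $\alpha=\alpha_k$;
\item no zeros if $\alpha>\alpha_k$.
\end{itemize}
Moreover,
\begin{equation}\label{ak}
\alpha_k=\frac12+\frac{\log(4/\pi)+o(1)}{2\log k}\qquad\text{as }k\to\infty .
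\end{equation}
In particular, $\omega$ is concave on $(0,\infty)$ if and only if $\alpha\ge\max_k\alpha_k$.
\end{theorem}

\begin{proof}
Let $F:=4\omega^3\omega''=2\psi\psi''-(\psi')^2$. Then
\begin{equation}\label{Fp}
F'=2\psi\psi'''=-2\psi\,\xi^{s-3}\,T(\xi),\qquad T(\xi):=\int_0^\xi\tau^{2-s}\sin\tau\,d\tau .
\end{equation}
From \eqref{ode} we get $\xi^2\psi''=(s-1)(s\psi+m)+\xi\sin\xi$, and therefore
\begin{equation}\label{G}
G:=\frac{\xi^2F}{\psi}=2\xi\sin\xi-s(2-s)\psi-2m-\frac{m^2}{\psi}.
\end{equation}
Thus $F<0$ wherever $\sin\xi\le0$. Also $F<0$ on $(0,\pi]$, since $F(0)=0$ and $T>0$ there. This locates the zeros.

Since $\tau^{2-s}$ is increasing, $T(2k\pi)<0<T((2k+1)\pi)$. Moreover $T'>0$ in $I_k$. By \eqref{Fp}, $F$ has a single critical point in $I_k$, and it is a nondegenerate maximum. As $F<0$ at the endpoints, the three alternatives correspond to $M_k(s):=\max_{\overline{I_k}}G$ being positive, zero or negative. The function $M_k$ is continuous, and we now study its sign.

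If $s\le1$, then $\psi\le\psi|_{s=1}<\pi\xi/2$, while $\psi>1$ on $I_k$ by \eqref{psibig}. At $\xi=2k\pi+\pi/2$ we obtain
\[
G>\Big(2-\frac\pi2\Big)\xi-3\ge\Big(2-\frac\pi2\Big)\frac{5\pi}2-3>0 .
\]
If $1\le s<2$, Lemma~\ref{basic} gives $s(2-s)-m^2/\psi^2>2(s-1)(2-s)$, whence
\[
\p_sG=2(s-1)\psi-\Big(s(2-s)-\frac{m^2}{\psi^2}\Big)\p_s\psi
<2(s-1)\big(\psi-(2-s)\p_s\psi\big)\le0 .
\]
So $M_k$ is strictly decreasing on $[1,2)$. As $s\to2$, we have $(2-s)\psi\to\xi^2/2$ uniformly on $I_k$, so that $\limsup M_k\le\max_{\overline{I_k}}(2\xi-\xi^2)<0$. Hence $M_k$ has a unique zero $2\alpha_k$, which lies in $(1,2)$.

To check \eqref{ak}, observe that, uniformly for $s\in[1,3/2]$ and $\xi\ge2\pi$,
\[
G/\xi=2\sin\xi-s(2-s)c^2\xi^{s-1}+O(1/\xi).
\]
For fixed $\tau>0$ and $s=1+\tau/\log k$, the maximum of $G/\xi$ on $\overline{I_k}$ thus tends to $2-\frac\pi2e^\tau$. This limit changes sign at $\tau=\log(4/\pi)$.
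\end{proof}

The set $\mathcal E:=\{\alpha_k:k\ge1\}$ is infinite and accumulates only at $1/2$. We define
\[
\gamma:=\tfrac14\ \text{ if }\alpha\in\mathcal E,\qquad\gamma:=\tfrac13\ \text{ if }\alpha\in(0,1)\setminus\mathcal E .
\]

\subsection{High frequencies}
We write $S^\mu$ for the class, or for a member of the class, of smooth functions $a(\xi,\theta)$, defined for large $\xi$ and $2\pi$-periodic in $\theta$, with $|\p_\xi^j\p_\theta^ka|\le C_{jk}\,\xi^{\mu-j}$ for all $j,k$. Writing the integral in \eqref{sol} as $\int_0^\infty-\int_1^\infty$, we find
\begin{equation}\label{split}
\psi=\omega_0^2+\Re\big(e^{i\xi}b(\xi)\big),\qquad
\omega_0:=\Big(c^2\xi^{2\alpha}-\frac1{2\alpha}\Big)^{1/2}=c\,\xi^\alpha+S^{-\alpha}.
\end{equation}
Here, by a rotation of the contour,
\[
b(\xi):=\int_0^\infty\frac{e^{i\xi r}\,dr}{(1+r)^{1+2\alpha}}=i\int_0^\infty\frac{e^{-\xi r}\,dr}{(1+ir)^{1+2\alpha}}=\frac i\xi+S^{-2}.
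\]
Consequently $\omega(\xi)=\omega_0(\xi)+R(\xi,\xi)$, where
\begin{equation}\label{R}
R(\xi,\theta):=\big(\omega_0^2+\Re(e^{i\theta}b)\big)^{1/2}-\omega_0=-\frac{\sin\theta}{2c\,\xi^{1+\alpha}}+S^{-1-2\alpha}.
\end{equation}

\section{Dispersive propagation}\label{disp}

Let $P_\lambda$, $\lambda=1,2,4,\dots$, be an inhomogeneous Littlewood--Paley decomposition, and let $\|f\|_{B^\beta_{1,1}}:=\sum_\lambda\lambda^\beta\|P_\lambda f\|_{L^1}$. We take initial velocities with zero total momentum, as are those of the traveling wave data in \cite{Q}.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$, let $v_0,w\in\mathcal S(\R)$ and $v_1=w'$. Then, for all $t>0$,
\begin{equation}\label{est}
\|u(t)\|_{L^\infty}\le C_\alpha\big(t^{-1/2}+t^{-\gamma}\big)\Big(\|v_0\|_{B^{1-\alpha/2}_{1,1}}+\|w\|_{B^{2-3\alpha/2}_{1,1}}\Big).
\end{equation}
The exponent $\gamma$ cannot be increased. Neither regularity index can be lowered, even if the estimate is required at a single time $t>0$.
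\end{theorem}

The core of the proof is the following bound.

\begin{proposition}\label{dyadic}
Let $\chi\in C_c^\infty((1/2,2))$. For all sufficiently large $\lambda$, all $t>0$ and all $x\in\R$,
\[
\mathcal K:=\int e^{i(t\omega(\xi)-x\xi)}\chi(\xi/\lambda)\,d\xi\qquad\text{satisfies}\qquad
|\mathcal K|\lesssim\lambda^{1-\alpha/2}\big(t^{-1/2}+t^{-1/3}\big).
\]
\end{proposition}

We use three classical facts.
\begin{itemize}
\item[(V)] \cite[Ch.~VIII, \S1.2]{Stein}. Let $|\phi^{(k)}|\ge\mu$ on an interval, where $k\ge2$, or $k=1$ and $\phi'$ is monotone. Then, on that interval, $|\int e^{i\phi}a|\le C_k\,\mu^{-1/k}(\|a\|_\infty+\|a'\|_1)$.
\item[(S)] \cite[Theorem 7.7.5]{H}. Let $g$ and $a$ range in bounded sets of $C^\infty(J)$, with $a$ supported in a fixed compact subset of the open interval $J$. Let $g''\gtrsim1$ and $g(y_0)=g'(y_0)=0$. Then, for $M\ge1$,
\[
\int e^{iMg}a=a(y_0)\,e^{i\pi/4}\sqrt{2\pi/(Mg''(y_0))}+O(M^{-3/2}).
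\]
\item[(T)] \cite[Theorem 5.11]{T}. If $|\phi'''|\asymp\mu$ on an interval of length $O(L)$, with $L\gtrsim1$, then the sum of $e^{i\phi(j)}$ over the integers of that interval is $O(L\mu^{1/6}+L^{1/2}\mu^{-1/6})$.
\end{itemize}

If $\alpha>1/2$, then \eqref{split} and \eqref{R} give $\omega''=\omega_0''+O(\xi^{-1-\alpha})\asymp-\xi^{\alpha-2}$ for large $\xi$, and Proposition~\ref{dyadic} follows from (V). We therefore suppose that $\alpha\le1/2$ and set
\[
z:=t\lambda^{-1-\alpha},\qquad N:=\lambda^{1-2\alpha}\ge1,\qquad \ell:=(N/z)^{1/2}=t^{-1/2}\lambda^{1-\alpha/2}.
\]
For $\xi\asymp\lambda$ we have
\begin{equation}\label{sizes}
-t\omega_0''\asymp\frac zN,\qquad t\omega_0'''\asymp\frac z{N\lambda},\qquad |t\,\p_\xi^j\p_\theta^kR|\lesssim\frac z{\lambda^{j}},
\end{equation}
and the goal becomes
\begin{equation}\label{goal}
|\mathcal K|\lesssim\ell+z^{-1/3}\lambda^{(4-5\alpha)/6}.
\end{equation}

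\subsection{Case $\boldsymbol{z\le\lambda^{(1+\alpha)/2}}$}
We claim that
\begin{equation}\label{short}
|\mathcal K|\lesssim\ell\,(1+z)^{1/2}.
\end{equation}
This implies \eqref{goal}, because $\ell z^{1/2}=\lambda^{1/2-\alpha}\le z^{-1/3}\lambda^{(4-5\alpha)/6}$ in the present range. Since $|\mathcal K|\lesssim\lambda$, we may assume $\ell\le\lambda$. Note also that $\ell z=(Nz)^{1/2}\le\lambda$.

Expand $\chi(\xi/\lambda)e^{itR(\xi,\theta)}=\sum_na_n(\xi)e^{in\theta}$ and put $\theta=\xi$. This gives
\[
\mathcal K=\sum_{n\in\Z}\int a_n\,e^{i\phi_n}\,d\xi,\qquad \phi_n:=t\omega_0(\xi)+(n-x)\xi .
\]
Here $\phi_n'=n-y(\xi)$, where $y:=x-t\omega_0'$ satisfies $y'\asymp\ell^{-2}$ and $|y''|\lesssim\ell^{-3}$. We integrate by parts twice with the operator $(1+\ell^2\phi_n'^2)^{-1}(1-i\ell^2\phi_n'\p_\xi)$, which leaves $e^{i\phi_n}$ unchanged. Then we substitute $y(\xi)=n+\tau$ and obtain
\begin{align*}
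|\mathcal K|&\lesssim\sum_{k=0}^2\sum_n\int\frac{|\ell^ka_n^{(k)}(\xi)|}{(1+\ell|n-y(\xi)|)^2}\,d\xi
\lesssim\ell^2\sum_{k=0}^2\int_\R\frac{\sum_n|\ell^ka_n^{(k)}(\xi_n)|}{(1+\ell|\tau|)^2}\,d\tau .
\end{align*}
In the last expression $\xi_n\in[\lambda/2,2\lambda]$ solves $y(\xi_n)=n+\tau$, and the sum is over those $n$ for which $\xi_n$ exists. Thus \eqref{short} follows once we show that, for fixed $\tau$ and $k$,
\begin{equation}\label{l1}
\sum_n|\ell^ka_n^{(k)}(\xi_n)|\lesssim(1+z)^{1/2}.
\end{equation}

To this end, write $2\pi\ell^ka_n^{(k)}(\xi_n)=\int_0^{2\pi}E_n\,d\theta$, where
\[
E_n(\theta):=h(\xi_n,\theta)\,e^{i(tR(\xi_n,\theta)-n\theta)},\qquad h:=e^{-itR}(\ell\p_\xi)^k\big(\chi(\xi/\lambda)e^{itR}\big).
\]
The function $h$ and its $\theta$-derivatives are bounded, since $\ell\le\lambda$ and $\ell z\le\lambda$. As $|\xi_n-\xi_{n'}|\lesssim\ell^2|n-n'|$, every $\theta$-derivative of $tR(\xi_n,\theta)-tR(\xi_{n'},\theta)$ is
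\[
O\big(z\lambda^{-1}\ell^2|n-n'|\big)=O\big(\lambda^{-2\alpha}|n-n'|\big).
\]
For large $\lambda$, two integrations by parts in $\theta$ then give $|\int_0^{2\pi}E_n\overline{E_{n'}}|\lesssim(1+|n-n'|)^{-2}$. By Schur's test the Gram matrix of the $E_n$ is bounded on square-summable sequences, and so $\sum_n|\int_0^{2\pi}E_n|^2\lesssim1$.

The Cauchy--Schwarz inequality now bounds the terms with $|n|\le C(1+z)$ in \eqref{l1}. For $C$ large, the other terms are $O(n^{-2})$, again by two integrations by parts. This proves \eqref{l1}.

\subsection{Case $\boldsymbol{z\ge\lambda^{(1+\alpha)/2}}$}
After an integration by parts, it suffices to bound $\int e^{i(t\omega-x\xi)}d\xi$ over an arbitrary subinterval of $[\lambda/2,2\lambda]$. For real $\eta\asymp\lambda$ and $|\theta|\le4\pi$, let
\[
f(\eta,\theta):=t\omega_0(\eta+\theta)+tR(\eta+\theta,\theta)-x(\eta+\theta).
\]
When $\eta\in2\pi\Z$, this is the phase at $\xi=\eta+\theta$. Let $\nu:=0$ if $\alpha<1/2$ and $\nu:=c^2/2=\pi/4$ if $\alpha=1/2$. By \eqref{split} and \eqref{R}, as $\lambda\to\infty$,
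\begin{equation}\label{ftt}
f_{\theta\theta}=\frac{t}{2c\,\eta^{1+\alpha}}\big(\sin\theta-\nu+o(1)\big),\qquad
f_{\theta\theta\theta}=\frac{t}{2c\,\eta^{1+\alpha}}\big(\cos\theta+o(1)\big).
\end{equation}
Also $\p_\theta^kf=O(z)$ for each $k\ge2$. Since $N/\lambda\to0$, \eqref{sizes} yields
\begin{equation}\label{mixed}
-f_{\eta\theta}\asymp\frac zN,\qquad f_{\eta\eta\eta}\asymp\mu:=\frac z{N\lambda},\qquad |f_{\eta\eta\theta}|\lesssim\mu,\qquad|f_{\eta\theta\theta}|\lesssim\frac z\lambda .
\end{equation}

By \eqref{ftt} and (V), any interval of bounded length contributes $O(z^{-1/3})$. Moreover, $f_{\theta\theta}(\eta,\cdot)$ has consecutive simple zeros $\theta_0(\eta)<\theta_1(\eta)<\theta_2(\eta)$, smooth in $\eta$ and close to $\arcsin\nu$, $\pi-\arcsin\nu$ and $2\pi+\arcsin\nu$. We cut the integral at the zeros of $\omega''$ and discard the two end pieces. It remains to sum, over $\eta=2\pi j$ with $j$ in an interval of length $O(\lambda)$, the integrals
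\[
Z(\eta):=\int_{\theta_0(\eta)}^{\theta_1(\eta)}e^{if(\eta,\theta)}\,d\theta
\]
and the analogous ones over $[\theta_1,\theta_2]$. The latter are treated in the same way after complex conjugation, so we consider only $Z$. On $[\theta_0,\theta_1]$ we have $f_{\theta\theta}\asymp z\operatorname{dist}(\theta,\{\theta_0,\theta_1\})$.

\smallskip
\emph{Reduction to an exponential sum.} For $i=0,1$ let $p_i(\eta):=f_\theta(\eta,\theta_i(\eta))$, and let $D:=\min\{|p_0|,|p_1|\}/z$. Then $p_0<p_1$ and $p_i'=f_{\eta\theta}\asymp-z/N$. Therefore only $O(1)$ indices $j$ have $D<1/N$, and they contribute $O(z^{-1/3})$. For the remaining indices,
\begin{equation}\label{errors}
\sum_j\frac1{zD(2\pi j)}\lesssim\frac Nz\log\lambda .
\end{equation}

If $p_0p_1>0$, then $|Z|\lesssim1/(zD)$ by (V). If $p_0<0<p_1$, then $f(\eta,\cdot)$ has a unique critical point $\vartheta(\eta)$ in $(\theta_0,\theta_1)$. Its distance $d$ from the endpoints satisfies $d^2\asymp D$, by integration of $f_{\theta\theta}$. Setting $\Psi(\eta):=f(\eta,\vartheta)$ and $q(\eta):=f_{\theta\theta}(\eta,\vartheta)\asymp zd$, we have
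\begin{equation}\label{Z}
Z=\sqrt{2\pi}\,e^{i\pi/4}\,q^{-1/2}e^{i\Psi}+O\big(1/(zD)\big).
\end{equation}
To see this, insert a smooth cut-off equal to $1$ for $|\theta-\vartheta|\le d/4$ and vanishing for $|\theta-\vartheta|\ge d/3$. In the outer part $|f_\theta|\gtrsim zd^2$, and (V) applies. In the inner part we put $\theta=\vartheta+dy$, so that $f=\Psi+zd^3g(y)$ with $g$ as in (S). The error is $O(d/(zd^3))$, by (S) if $zd^3\ge1$ and trivially otherwise.

\smallskip
\emph{Estimate of the sum.} We split the set where $p_0<0<p_1$ and $D\ge1/N$ into blocks $r^2\le D<4r^2$, with $r$ dyadic and $N^{-1/2}\lesssim r\lesssim1$. Since $p_0$ and $p_1$ are monotone, each block consists of at most two intervals of length $O(Nr^2)$. On them, by \eqref{mixed},
\[
q\asymp zr,\qquad|\vartheta'|=\frac{|f_{\eta\theta}|}q\lesssim\frac1{Nr},\qquad|q'|=|f_{\eta\theta\theta}+f_{\theta\theta\theta}\vartheta'|\lesssim\frac z{Nr}.
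\]
Hence the supremum and the total variation of $q^{-1/2}$ on each interval are $O((zr)^{-1/2})$. Using $f_\theta=0$ and $f_{\eta\theta}+f_{\theta\theta}\vartheta'=0$, we also find
\[
\Psi'''=f_{\eta\eta\eta}+3f_{\eta\eta\theta}\vartheta'+3f_{\eta\theta\theta}\vartheta'^2+f_{\theta\theta\theta}\vartheta'^3
=f_{\eta\eta\eta}+O\Big(\mu\,\frac{\lambda}{N^2r^3}\Big).
\]
Thus $\Psi'''\asymp\mu$ when $r^3\ge C_0\lambda/N^2$, with $C_0$ a large constant. By (T) and summation by parts, these blocks contribute to $\sum_jq^{-1/2}e^{i\Psi}$ at most a multiple of
\[
\sum_{r\lesssim1}(zr)^{-1/2}\big(Nr^2\mu^{1/6}+N^{1/2}r\,\mu^{-1/6}\big)\lesssim z^{-1/3}N^{5/6}\lambda^{-1/6}+z^{-2/3}N^{2/3}\lambda^{1/6}.
\]
For the blocks with $r^3<C_0\lambda/N^2$ the triangle inequality gives
\[
\sum_rNr^2(zr)^{-1/2}\lesssim z^{-1/2}\min\{N,\lambda^{1/2}\}\le z^{-1/2}(N\lambda)^{1/3}.
\]
Collecting these bounds with \eqref{errors} and \eqref{Z}, and using $z\ge\lambda^{(1+\alpha)/2}$, we arrive at
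\begin{align*}
z^{1/3}|\mathcal K|&\lesssim1+Nz^{-2/3}\log\lambda+N^{5/6}\lambda^{-1/6}+z^{-1/3}N^{2/3}\lambda^{1/6}+z^{-1/6}(N\lambda)^{1/3}\\
&\le1+\lambda^{\frac{4-14\alpha}6}\log\lambda+\lambda^{\frac{4-10\alpha}6}+\lambda^{\frac{4-9\alpha}6}+\lambda^{\frac{7-9\alpha}{12}}.
\end{align*}
Each exponent is smaller than $(4-5\alpha)/6$. This gives \eqref{goal} and completes the proof of Proposition~\ref{dyadic}.

\subsection{Proof of Theorem~\ref{main}}
By \eqref{sol},
\begin{equation}\label{half}
\widehat u(t)=\frac12\sum_\pm e^{\pm it\omega}\Big(\widehat{v_0}\pm\frac\xi\omega\,\widehat w\Big).
\end{equation}
By \eqref{low} and Theorem~\ref{infl}, at each $\xi\in\R$ one of the derivatives $\omega^{(k)}$, $2\le k\le1/\gamma$, is nonzero. By compactness and (V), for every $a\in C_c^\infty(\R)$ we have $|\int e^{i(t\omega-x\xi)}a|\le C_a(1+t)^{-\gamma}$. This takes care of any fixed number of dyadic pieces.

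For large $\lambda$ we use Proposition~\ref{dyadic}; negative frequencies and the opposite sign of $t$ follow by conjugation. By Lemma~\ref{basic}, the multiplier $a:=(\xi/\omega)\chi(|\xi|/\lambda)$ satisfies $|a|+\lambda|a'|\lesssim\lambda^{1-\alpha}$. Its kernel therefore has $L^1$ norm $O(\|a\|_2^{1/2}\|a'\|_2^{1/2})=O(\lambda^{1-\alpha})$. Young's inequality and summation in $\lambda$ give \eqref{est}.

The optimality of $\gamma$ is contained in Theorem~\ref{pulse} below. As for the regularity, fix $t>0$ and a real $\chi\not\equiv0$, and take either
\[
\widehat{v_0}=\chi(|\xi|/\lambda),\quad w=0,\qquad\text{or}\qquad v_0=0,\quad\widehat w=(\omega/\xi)\,\chi(|\xi|/\lambda).
\]
The $B^\beta_{1,1}$ norms of these data are $O(\lambda^\beta)$ and $O(\lambda^{\beta+\alpha-1})$, respectively. In both cases $|\widehat u|^2=\frac12\chi^2(1\pm\cos2t\omega)$, so $\|u\|_2^2\asymp\lambda$ for large $\lambda$, by Proposition~\ref{dyadic}. Moreover $\|xu\|_2\lesssim\lambda^{\alpha-1/2}$, since $\omega'\lesssim\lambda^{\alpha-1}$. Optimizing $\|u\|_2^2\le2L\|u\|_\infty^2+L^{-2}\|xu\|_2^2$ in $L>0$, we get $\|u\|_2^3\lesssim\|u\|_\infty^2\|xu\|_2$. Hence $\|u(t)\|_\infty\gtrsim\lambda^{1-\alpha/2}$, which forces $\beta\ge1-\alpha/2$ in the first case and $\beta\ge2-3\alpha/2$ in the second. \qed

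\section{Localized initial conditions}\label{gaus}

We now take the Gaussian data of \cite{Q}, subject to the traveling wave constraint of \cite[Section~2]{Q}:
\begin{equation}\label{ini}
v_0(x)=\sqrt{2\pi}\,e^{-x^2/(2\sigma^2)},\qquad v_1=-v\,v_0',\qquad\sigma>0,\quad v\in\R .
\end{equation}

\begin{theorem}\label{pulse}
Let $u$ solve \eqref{CP} with the data \eqref{ini}.
\begin{itemize}
\item[(i)] For every $\alpha$, $\sigma$ and $v$, we have $\|u(t)\|_{L^\infty}\asymp(1+t)^{-\gamma}$ for $t\ge0$, with constants depending on $\alpha$, $\sigma$ and $v$.
\item[(ii)] If $\alpha\notin\mathcal E$, then $\|u(t)\|_{L^\infty}\asymp(1+t/\sigma^3)^{-1/3}$ for $t\ge0$ and $\sigma\ge1$, with constants depending only on $\alpha$ and $v$.
\item[(iii)] If $v=v_*$ and $\sigma\ge1$, then $\|u(t)-v_0(\cdot-v_*t)\|_{L^\infty}\le C_\alpha(\sigma^{-2}+t\sigma^{-3})$.
\end{itemize}
\end{theorem}

\begin{proof}
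By reflection we may suppose $v\ge0$. By \eqref{half},
\[
\widehat u=\widehat{v_0}\,\big(A_+e^{-it\omega}+A_-e^{it\omega}\big),\qquad A_\pm:=\tfrac12\big(1\pm v\xi/\omega\big),\qquad\widehat{v_0}=2\pi\sigma e^{-\sigma^2\xi^2/2}.
\]
Note that $A_+\ge1/2$ and $A_++A_-=1$. The upper bounds follow from \eqref{est} and from $\|u\|_\infty\le\|\widehat u\|_1$. Indeed, for $\sigma\ge1$ we have $\|\widehat u\|_1\lesssim1$, and the norms in \eqref{est} are $O(\|v_0\|_{W^{2,1}})=O(\sigma)$.

For the lower bounds, fix an even $\zeta\in C_c^\infty((-1,1))$ with $\zeta\ge0$, $\int\zeta=1$ and $\widehat\zeta\ge0$. Uniformly in $x,\xi_0\in\R$ and $h>0$,
\[
Q:=\Big|\int e^{ix\xi}\,\widehat u(t,\xi)\,\zeta\Big(\frac{\xi-\xi_0}h\Big)d\xi\Big|\lesssim\|u(t)\|_\infty .
\]
Choose $\xi_0=0$, $x=v_*t$ and $h=\varepsilon\min\{1,\sigma^{-1},t^{-1/3}\}$. By \eqref{low},
\[
Q=2\pi\sigma h\,\big|A_+(0)+A_-(0)\,\widehat\zeta(2xh)+O(\varepsilon^2)\big| .
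\]
Since $0\le\widehat\zeta\le1$, the sum of the first two terms is at least $1/2$. Fixing a small $\varepsilon$, we obtain (ii), and also (i) when $\alpha\notin\mathcal E$ or $t$ is bounded.

If $\alpha\in\mathcal E$, let $\xi_0>0$ be a double zero of $\omega''$, and choose $x=t\omega'(\xi_0)$ and $h=\varepsilon t^{-1/4}$. Then $t\omega(\xi)=t\omega(\xi_0)+x(\xi-\xi_0)+O(\varepsilon^4)$ on the support of the integrand. Hence, as $t\to\infty$,
\[
Q\ge h\,\widehat{v_0}(\xi_0)\big(A_+(\xi_0)-|A_-(\xi_0)|\,\widehat\zeta(2xh)-C\varepsilon^4-o(1)\big).
\]
Since $\omega'(\xi_0)>0$, we have $xh\to\infty$ and $\widehat\zeta(2xh)\to0$. This completes the proof of (i).

Finally, if $v=v_*$, then $|A_-|\lesssim\xi^2$ and $|\omega-v_*\xi|\lesssim|\xi|^3$ on $\R$. Thus $|\widehat u-e^{-iv_*t\xi}\widehat{v_0}|\lesssim(\xi^2+t|\xi|^3)\,\widehat{v_0}$, and (iii) follows by integration.
\end{proof}

The mechanism behind (ii) is the classical Airy front \cite{Wh}. In the original units, for $\alpha\notin\mathcal E$, a wide pulse keeps its amplitude for a time of order $\sigma^3/(\delta^2v_{\max})$ and no longer, where $v_{\max}=\delta^{1-\alpha}\sqrt{\kappa/(\rho(1-\alpha))}$.

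\section{Singularity formation}\label{sing}

We turn to the Riemann problem of \cite[Section~5]{Q}: $v_0=0$, and $v_1=v_\pm$ for $\pm x>0$. Formula \eqref{sol} makes sense for tempered distributions and gives
\[
u=\frac{v_++v_-}2\,t+(v_+-v_-)\,U,\qquad U(t,x):=\frac1\pi\int_0^\infty\frac{\sin(x\xi)}\xi\,\frac{\sin(t\omega)}\omega\,d\xi .
\]
The integral converges absolutely, and $U$ is odd in $x$. We fix $t>0$ and allow the constants to depend on it. For $n\in\Z$ and $r>0$ we set
\[
\beta_n:=\frac{3\alpha}2+|n|(1+\alpha),\qquad\Lambda:=\Big(\frac{c\alpha t}r\Big)^{\frac1{1-\alpha}},\qquad\Theta:=(1-\alpha)ct\Lambda^\alpha-\frac\pi4 .
\]
We denote by $\mathcal C^\beta=B^\beta_{\infty,\infty}$ the H\"older--Zygmund spaces.

\begin{theorem}\label{riem}
For every $\alpha\in(0,1)$ and $t>0$, the singular support of $U(t,\cdot)$ is exactly $\Z$. Near $n\in\Z$, this function belongs to $\mathcal C^{\beta_n}$ and to no $\mathcal C^\beta$ with $\beta>\beta_n$. Moreover, for all integers $n,j\ge0$ there is a polynomial $P$ such that, as $r\to0^+$,
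\begin{equation}\label{chirp}
\p_x^jU(t,n\pm r)=P(\pm r)+\epsilon_\pm\,C_n\,\Lambda^{j-\beta_n}\Big[\cos\Big(\Theta\mp\frac{j\pi}2\Big)+O(\Lambda^{-\alpha})\Big],
\end{equation}
where $\epsilon_+=(-1)^n$, $\epsilon_-=-1$ and
\[
C_n=\frac{(t/4c)^n}{c\,n!\,\sqrt{2\pi c\alpha(1-\alpha)t}} .
\]
\end{theorem}

The proof reduces $U$ to model integrals of a classical type (see \cite{Wa}), whose properties we prove in the form that we need.

\begin{lemma}\label{mod}
Let $\mu>1$ and let $a$ be smooth, zero for $\xi\le1$, and equal to $\xi^{-\mu}+S^{-\mu-\alpha}$ for large $\xi$. Then
\[
\mathcal I(r):=\int_0^\infty e^{i(ct\xi^\alpha-r\xi)}a(\xi)\,d\xi
\]
belongs to $\mathcal C^{\mu-1+\alpha/2}(\R)$. Moreover $\mathcal I=\mathcal I^0+\mathcal I^1$, where $\mathcal I^0\in C^\infty(\R)$, while $\mathcal I^1$ vanishes for $r\le0$, is smooth for $r>0$ and satisfies, as $r\to0^+$,
\[
\p_r^j\mathcal I^1(r)=(-i)^j\sqrt{\frac{2\pi}{c\alpha(1-\alpha)t}}\ \Lambda^{j+1-\mu-\alpha/2}\,e^{i\Theta}\big(1+O(\Lambda^{-\alpha})\big).
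\]
\end{lemma}

\begin{proof}
By (V) with $k=2$, the piece of $\mathcal I$ at frequency $\lambda$ is $O(\lambda^{1-\mu-\alpha/2})$. This is the first claim.

Take $\zeta\in C_c^\infty((1/2,2))$ equal to $1$ near $1$. Define $\mathcal I^1$ by inserting the factor $\zeta(r\xi^{1-\alpha}/(c\alpha t))$ in the integral, and let $\mathcal I^0:=\mathcal I-\mathcal I^1$. In $\mathcal I^0$ the derivative of the phase has modulus $\gtrsim\xi^{\alpha-1}$, uniformly in $r$. Each integration by parts thus gains $\xi^{-\alpha}$, whereas each $r$-derivative costs at most $\xi$. Hence $\mathcal I^0$ is smooth.

For $r>0$ the integral $\mathcal I^1$ is over a compact set, and we differentiate under the integral sign. The substitution $\xi=\Lambda y$ turns the phase into $ct\Lambda^\alpha(y^\alpha-\alpha y)$, which is concave with critical point $y=1$. The expansion follows from the conjugate of (S), since the terms containing derivatives of $\zeta$ vanish near $y=1$.
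\end{proof}

\begin{proof}[Proof of Theorem~\ref{riem}]
Let $g(y):=e^{it\sqrt y}/\sqrt y$, and let $\chi_\infty$ be a smooth cut-off to large $\xi$. Up to a smooth function of $x$,
\[
2\pi U=\Re\int_0^\infty\big(e^{-ix\xi}-e^{ix\xi}\big)\,g(\psi)\,\chi_\infty\,\frac{d\xi}\xi .
\]
Fix an integer $M\ge1$. For large $y$ we have $|g^{(M)}(y)|\lesssim y^{-(M+1)/2}$. By \eqref{split} and Taylor's formula,
\[
g(\psi)=\sum_{k<M}\frac{g^{(k)}(\omega_0^2)}{k!}\Big(\frac{be^{i\xi}+\bar be^{-i\xi}}2\Big)^k+O\big(\xi^{-\alpha-M(1+\alpha)}\big).
\]
The remainder contributes to $U$ a function of class $C^M$. Since $e^{it(\omega_0-c\xi^\alpha)}=1+S^{-\alpha}$,
\[
g^{(k)}(\omega_0^2)=e^{ict\xi^\alpha}\Big[\Big(\frac{it}2\Big)^k(c\xi^\alpha)^{-k-1}+S^{-(k+2)\alpha}\Big].
\]
Hence the Taylor polynomial equals $e^{ict\xi^\alpha}\sum_{|n|<M}b_n(\xi)e^{in\xi}$ for suitable symbols $b_n$. For $n\ge0$, the harmonics $e^{\pm in\xi}$ first appear when $k=n$, and $b=i/\xi+S^{-2}$ gives
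\[
b_{\pm n}=\frac1{c\,n!}\Big(\mp\frac t{4c}\Big)^n\xi^{-\alpha-n(1+\alpha)}+S^{-2\alpha-n(1+\alpha)}.
\]
Let $\mathcal I_n$ be the integral in Lemma~\ref{mod} with amplitude $\chi_\infty b_n/\xi$. Up to a nonzero constant factor, this amplitude satisfies the hypothesis of the lemma with $\mu=(|n|+1)(1+\alpha)$, so that $\mu-1+\alpha/2=\beta_n$. We have shown that
\[
2\pi U(t,x)-\Re\sum_{|n|<M}\big(\mathcal I_n(x-n)-\mathcal I_{-n}(n-x)\big)\in C^M(\R).
\]
As $M$ is arbitrary, $U(t,\cdot)$ is smooth outside $\Z$ and of class $\mathcal C^{\beta_n}$ near $n$.

Near $x=n$, it is the sum of a $C^M$ function and of $\frac1{2\pi}\Re\big(\mathcal I_n^1(x-n)-\mathcal I^1_{-n}(n-x)\big)$. We replace the $j$-th derivative of the former by its Taylor polynomial. The error is $O(r^{M-j})$, which is $O(\Lambda^{j-\beta_n-\alpha})$ for $M$ large. Lemma~\ref{mod} then gives \eqref{chirp}.

It remains to exclude higher regularity. Take $n\ge0$ and $j=\lfloor\beta_n\rfloor$ in \eqref{chirp}. Since $d\Theta/dr=-\Lambda$, consecutive extrema of the cosine are at distance $\asymp\Lambda^{-1}$. Between them $P$ varies by $O(\Lambda^{-1})=o(\Lambda^{j-\beta_n})$, so that $\p_x^jU$ varies by an amount $\asymp\Lambda^{j-\beta_n}$. Thus $\p_x^jU$ is not H\"older continuous near $n$ with any exponent larger than $\beta_n-j$.
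\end{proof}

Therefore the stationary singularity suggested in \cite{Q} does exist. It is not a jump, in contrast with the case of integrable kernels \cite{WA} and in agreement with the dissolution of jumps found in \cite{Jump}. By \eqref{chirp} with $n=0$ and $j=1$, the strain $U_x$ oscillates at the origin with amplitude of order
\[
|x|^{-\frac{2-3\alpha}{2(1-\alpha)}} .
\]
It is unbounded if $\alpha<2/3$, bounded and discontinuous if $\alpha=2/3$, and continuous if $\alpha>2/3$. The singularity is also reproduced instantly at every multiple of the horizon, gaining $1+\alpha$ derivatives at each step. A static counterpart of this effect, for bounded kernels, was found in \cite{SZA}.

The experiment in \cite{Q} has $\delta=1$, $\alpha=1/2$ and $v_1$ equal to the indicator function of $[0,1]$. Up to the choice of the unit of time, the solution is $U(t,x)-U(t,x-1)$. Since $\beta_n\ne\beta_{n-1}$, it is singular at every integer. At $x=0$ and $x=1$ it is exactly of class $C^{3/4}$, and the strain oscillates with amplitude comparable to the inverse square root of the distance.

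\section{Conclusion}

The passage from hyperbolic to dispersive propagation and the formation of a singularity, both observed numerically in \cite{Q}, are now established in sharp form. The Gaussian pulses of \cite{Q} always disperse, at the rate $t^{-1/3}$ or, for $\alpha\in\mathcal E$, at the rate $t^{-1/4}$. Outside $\mathcal E$, the traveling wave regime is a transient of duration $(\sigma/\delta)^3$. A jump in the initial velocity produces oscillating singularities exactly on $\delta\Z$.

The exceptional exponents and the lattice of singularities are both tied to the oscillating term in \eqref{split}, which comes from the sharp truncation of the kernel at the horizon. Smoothly truncated kernels and higher dimensions are not covered here.

\begin{thebibliography}{99}

\bibitem{AM} M.~Abbate and T.~Mengesha. Elastodynamics of linearized state-based peridynamic media with fractional kernels: well-posedness and asymptotics. arXiv:2612.26135, 2026.

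\bibitem{Q} G.~M. Coclite, S.~Dipierro, G.~Fanizza, F.~Maddalena, M.~Romano, and E.~Valdinoci. Qualitative aspects in nonlocal dynamics. arXiv:2106.13596, 2021.

\bibitem{CDFMV} G.~M. Coclite, S.~Dipierro, G.~Fanizza, F.~Maddalena, and E.~Valdinoci. Dispersive effects in a scalar nonlocal wave equation inspired by peridynamics. {\em Nonlinearity}, 35, 2022. arXiv:2105.01558.

\bibitem{Comp} G.~M. Coclite, S.~Dipierro, F.~Maddalena, G.~Orlando, and E.~Valdinoci. Comparison between solutions to the linear peridynamics model and solutions to the classical wave equation. arXiv:2410.09211, 2024.

\bibitem{Jump} G.~M. Coclite, S.~Dipierro, F.~Maddalena, G.~Orlando, and E.~Valdinoci. Dissolution and nucleation of jump discontinuities for one-dimensional periodic peridynamic waves. arXiv:2609.30041, 2026.

\bibitem{GPW} Z.~Guo, L.~Peng, and B.~Wang. Decay estimates for a class of wave equations. {\em J. Funct. Anal.}, 254:1642--1660, 2008.

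\bibitem{H} L.~H\"ormander. {\em The analysis of linear partial differential operators I}. Springer, second edition, 1990.

\bibitem{MP} A.~Mielke and C.~Patz. Dispersive stability of infinite-dimensional Hamiltonian systems on lattices. {\em Appl. Anal.}, 89:1493--1512, 2010.

\bibitem{Sill} S.~A. Silling. Reformulation of elasticity theory for discontinuities and long-range forces. {\em J. Mech. Phys. Solids}, 48:175--209, 2000.

\bibitem{SZA} S.~A. Silling, M.~Zimmermann, and R.~Abeyaratne. Deformation of a peridynamic bar. {\em J. Elasticity}, 73:173--190, 2003.

\bibitem{Stein} E.~M. Stein. {\em Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}. Princeton University Press, 1993.

\bibitem{T} E.~C. Titchmarsh. {\em The theory of the Riemann zeta-function}. Oxford University Press, second edition, 1986.

\bibitem{Wa} S.~Wainger. Special trigonometric series in $k$-dimensions. {\em Mem. Amer. Math. Soc.}, 59, 1965.

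\bibitem{WA} O.~Weckner and R.~Abeyaratne. The effect of long-range forces on the dynamics of a bar. {\em J. Mech. Phys. Solids}, 53:705--728, 2005.

\bibitem{Wh} G.~B. Whitham. {\em Linear and nonlinear waves}. John Wiley \& Sons, 1974.

\end{thebibliography}

\end{document}
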